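\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OS}{O_{\mathcal S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\hcut}{h_{\mathrm{cut}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}.}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[The Gaussian beam parametrix for the Dirichlet problem]
{A short proof of the error estimate for the multi-scale Gaussian beam parametrix of the Dirichlet problem}
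\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian beam, wave equation, parametrix, Dirichlet problem, Bessel bound}
\subjclass[2020]{35L05, 35L20, 42C15}

\begin{document}

\begin{abstract}
Berra, de Hoop and Romero built a multi-scale Gaussian beam parametrix for the Dirichlet problem for the wave equation on a half space. They showed that its error in the energy norm is bounded by the $H^{1/2}$ norm of the boundary value. We give a short, self-contained proof of their theorem, for the same parametrix. Rays are compared only within a single scale, where Gronwall's lemma suffices, and every error term is estimated by rescaling a wavepacket to unit size.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The parametrix}
Let $P=\partial_t^2-c(x)^2\Delta_x$ and $\R^d_+=\{x_1>0\}$, and consider the problem
\begin{equation}\label{eq:dir}
\left\{
\begin{aligned}
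&Pu=0, && t\in[0,T],\ x\in\R^d_+,\\
&u(0,x)=u_t(0,x)=0, && x\in\R^d_+,\\
&u(t,0,y)=\hcut(t,y), && t\in[0,T],\ y\in\R^{d-1}.
\end{aligned}
\right.
\end{equation}
Here $\hcut$ is obtained from a function $h$ on $\R^d$ by a pseudodifferential cut-off $\eta$, which retains only transversal rays. Berra, de Hoop and Romero \cite{BdHR} approximate $u$ as follows. They expand $h=\sum h_\gamma\varphi_\gamma$ in Gaussian wavepackets of width $2^{-j}$ and frequency about $4^j$. To each packet they attach a Gaussian beam $\Phi_\gamma$ that enters $\R^d_+$ and has boundary trace close to $\varphi_\gamma$. Their parametrix is
\[
\tilde u=\sum_\gamma \eta_\gamma h_\gamma\Phi_\gamma,
\]
where $\eta_\gamma$ is the value of the symbol $\eta$ at the center of $\varphi_\gamma$.

By the energy inequality, $\tilde u-u$ is controlled by three errors: in the equation, in the initial condition and in the boundary condition. We keep this reduction from \cite{BdHR}. The work lies in estimating the three errors for each beam and in summing the estimates, and we simplify it in three ways.

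\emph{(i) Rays of different scales are never compared}. In \cite{BdHR} the summation rests on well-spreadness, a condition on all pairs of beams, of arbitrary scales, in a weighted phase-space distance. Its verification occupies Section 8 there and uses flow estimates from \cite{BQYZ}. We show that it is enough for the beams of each scale to be separated from one another (Lemma \ref{lem:bessel}). They are separated because a point of a ray in phase space determines, in a Lipschitz manner, when and how the ray crosses the boundary (Lemma \ref{lem:sep}).

\emph{(ii) One Taylor expansion gives the three errors}. After rescaling, a beam is a Schwartz function that depends smoothly on its width $\eps$, down to $\eps=0$ (Lemma \ref{lem:phase}). This holds on the boundary as well as on each time slice. It replaces the calculus of vanishing orders and the separate local and global descriptions of the trace in \cite[Sections 3, 5 and 6]{BdHR}. The same rescaling handles the cut-off (Lemma \ref{lem:symbol}).

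\emph{(iii) The auxiliary constructions become immediate}. The matching condition for the Hessian of the phase is a matrix congruence. The frame property follows from the Bessel bound of (i), because the frame operator is a Riemann sum for a Fourier multiplier.

\subsection{Assumptions and results}
The velocity $c$ is smooth and bounded below, with bounded derivatives. The cut-off removes grazing rays, and the remaining rays do not come back to the boundary before time $T$. Section \ref{sec:dir} states these hypotheses precisely. Under them we prove the main theorem of \cite[Section 7]{BdHR},
\[
\norm{\tilde u-u}_{C^0([0,T],H^1(\R^d_+))\cap C^1([0,T],L^2(\R^d_+))}\le C_T\norm{h}_{H^{1/2}(\R^d)};
\]
see Theorem \ref{th:main}. No lemma of \cite{BdHR} or \cite{BQYZ} is assumed. Beyond elementary analysis we use only two textbook facts: operators with symbols in $S^0_{1,0}$ are bounded on $H^1$ \cite[Chapter VI]{Stein}, and finite-energy solutions of the wave equation with zero Dirichlet condition are determined by their Cauchy data \cite[Chapter 3]{LM}.

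\subsection{Related work}
The theorem and the parametrix are due to \cite{BdHR}, which contains the only earlier proof known to us. That paper builds on the multi-scale parametrix of Qian and Ying \cite{QY} and of Bao, Qian, Ying and Zhang \cite{BQYZ} for the Cauchy problem, and on the beams launched from a boundary by Katchalov, Kurylev and Lassas \cite{KKL}. Sums of reflected beams in convex domains are studied in \cite{BAA,BLQ}.

Our contribution is the simplified argument, and its tools have known sources. The treatment of a single beam in Lemma \ref{lem:beam} follows Ralston \cite{Ralston}. Rescaling a wavepacket to a Schwartz profile is standard for coherent states \cite{Hag,CR}, and packets with bounded profiles are essentially the wave molecules of \cite{BdHR}. Lemma \ref{lem:symbol} is a form of their almost diagonalization theorem, an idea that goes back to C\'ordoba and Fefferman \cite{CF}. The Lipschitz property of the flow is used to obtain almost orthogonality by Smith \cite{Smith}, in \cite{BQYZ}, and in the non-squeezing lemma of Liu, Runborg and Tanushev \cite{LRT}. Lemma \ref{lem:sep} is a boundary version of this idea. Our summation over scales is a standard Littlewood--Paley argument. For frames obtained by dense sampling see \cite{FG,Sun}, and for the energy inequality see \cite{LLT}.

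\subsection{Organization}
Section \ref{sec:wp} treats one packet or beam at a time, and Section \ref{sec:bessel} treats sums of packets. Section \ref{sec:dir} sets up the Dirichlet problem, Section \ref{sec:match} selects and analyzes the beams, and Section \ref{sec:main} proves the theorem. For completeness, the appendices prove the energy inequality and the existence of the frame.

\subsection{Notation}
Vectors are split as $x=(x_1,x_*)$, and the boundary variable is $z=(t,y)\in\R^d$. The dot product is bilinear on $\mathbb C^d$, and $\jb{x}=(1+|x|^2)^{1/2}$. The norm of
\[
\En=C^0([0,T],H^1(\R^d_+))\cap C^1([0,T],L^2(\R^d_+))
\]
is called the energy norm. We use $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$ and $\sigma(x,D)f=\int e^{2\pi i x\cdot\xi}\sigma(x,\xi)\hat f(\xi)d\xi$. The class $S^m_{1,0}$ is defined by the bounds $|\partial_x^\beta\partial_\xi^\alpha\sigma|\le C_{\alpha,\beta}\jb{\xi}^{m-|\alpha|}$.

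Whenever a scale $j\ge0$ is under discussion, $\eps=2^{-j}$. We write $f=\OS(r)$ if $f/r$ stays in a bounded subset of the Schwartz space $\mathcal S(\R^d)$ as the parameters vary. Implied constants may depend on $T$, $c$, $\eta$ and the frame, but not on $h$, the scale, the packet or the time. In each lemma, the conclusion is uniform over any family for which the hypotheses are uniform.

\section{Gaussian wavepackets and Gaussian beams}\label{sec:wp}

\subsection{Wavepackets and their profiles}
For $j\ge0$ and $\rho=(q,p)\in\R^{2d}$, define the unitary operator
\[
W_{j,\rho}f(x)=\eps^{-d/2}\,e^{i\eps^{-2}p\cdot(x-q)}f\big((x-q)/\eps\big).
\]
We call $W_{j,\rho}f$ the \emph{packet} with scale $j$, \emph{center} $\rho$ and \emph{profile} $f$. The next two lemmas compute all the profiles that we need.

\begin{lemma}[Complex phases]\label{lem:phase}
Let $\Omega\subseteq\R^d$ be an open convex set containing $0$. Let $a\in C^\infty(\R^d)$ have support in $\Omega$, and let $\psi\in C^\infty(\Omega)$. Assume that $a$, $\psi$ and each of their derivatives are polynomially bounded, and that
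\[
\psi(0)=0,\qquad \nabla\psi(0)=0,\qquad \im\psi(v)\gtrsim|v|^2\quad\text{on }\Omega.
\]
For $0<\eps\le1$, put $G_\eps(w)=a(\eps w)e^{i\eps^{-2}\psi(\eps w)}$. Then:
\begin{itemize}
\item[(i)] if $a$ vanishes to order $m\geq0$ at $0$, then $G_\eps=\OS(\eps^m)$;
\item[(ii)] $G_\eps=a(0)e^{\frac i2w\cdot\psi''(0)w}+\OS(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Taylor's formula gives
\[
\eps^{-2}\psi(\eps w)=\int_0^1(1-s)\,w\cdot\psi''(s\eps w)w\,ds,\qquad \eps w\in\Omega,
\]
and a similar expression for $\eps^{-m}a(\eps w)$. Both functions are therefore smooth up to $\eps=0$, and their derivatives in $(\eps,w)$ are polynomially bounded in $w$. For $\eps w\in\Omega$, the exponential in $G_\eps$ has modulus at most $e^{-|w|^2/C}$. Hence $\eps^{-m}G_\eps$ and its $\eps$-derivative are $\OS(1)$ for $0\le\eps\le1$. This proves (i). Taking $m=0$ and integrating the derivative from $0$ to $\eps$ proves (ii).
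\end{proof}

\begin{lemma}[Pseudodifferential operators]\label{lem:symbol}
Let $\sigma\in S^m_{1,0}$ and $f=\OS(1)$. Let $\rho=(q,p)$ satisfy $\eps^2+|p|\asymp1$, and set $\xi_0=p/(2\pi\eps^2)$. Then
\[
\sigma(x,D)W_{j,\rho}f=W_{j,\rho}\big[\sigma(q,\xi_0)f+\OS(\eps^{1-2m})\big].
\]
\end{lemma}

\begin{proof}
By a change of variables, the profile of the left-hand side is $\tilde\sigma(w,D)f$, where $\tilde\sigma(w,\nu)=\sigma(q+\eps w,\xi_0+\nu/\eps)$. Since $\eps^2\jb{\xi_0}\asymp1$,
\[
\jb{\nu}^{-2}\lesssim\eps^2\jb{\xi_0+\nu/\eps}\lesssim\jb{\nu}.
\]
For the lower bound, note that the middle term is $\asymp1$ if $\eps|\nu|$ is small, while otherwise $\eps^2\gtrsim\jb{\nu}^{-2}$. It follows that
\[
|\partial_w^\beta\partial_\nu^\alpha\tilde\sigma|\lesssim\eps^{|\alpha|+|\beta|-2m}\jb{\nu}^{2|m|+2|\alpha|}.
\]
Put $r=\eps^{2m-1}(\tilde\sigma-\tilde\sigma(0,0))$. Using the mean value theorem when $\alpha=\beta=0$, we get $|\partial_w^\beta\partial_\nu^\alpha r|\lesssim\jb{w}\jb{\nu}^{2|m|+2|\alpha|+3}$. Now differentiate $r(w,D)f=\int e^{2\pi iw\cdot\nu}r(w,\nu)\hat f(\nu)d\nu$ in $w$, and integrate by parts in $\nu$. This gives $|w^\alpha\partial_w^\beta (r(w,D)f)|\lesssim\jb{w}$ for all $\alpha,\beta$, so $r(w,D)f=\OS(1)$.
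\end{proof}

\subsection{Gaussian beams}
Let $H(x,p)=\pm c(x)|p|$, where $c$ and all its derivatives are bounded and $\inf c>0$. A beam is determined by a solution of
\begin{align}
&\dot q=H_p,\qquad \dot p=-H_x,\label{eq:ham}\\
&\dot M+H_{xx}+H_{xp}M+MH_{px}+MH_{pp}M=0,\label{eq:ric}\\
&2H\dot A+\big(c^2\tr M+\dot p\cdot\dot q-\dot q\cdot M\dot q\big)A=0.\label{eq:tra}
\end{align}
The coefficients are evaluated on the \emph{ray} $\rho(t)=(q(t),p(t))$, and $(H_{xp})_{kl}=\partial_{x_k}\partial_{p_l}H=(H_{px})_{lk}$. With $v=x-q(t)$, the beam of scale $j$ is
\[
\Phi(t,x)=\eps^{-d/2}A(t)e^{i\eps^{-2}\theta(t,x)},\qquad \theta(t,x)=p(t)\cdot v+\tfrac12v\cdot M(t)v.
\]
The quantity $p\cdot\dot q=H$ is constant along the ray, and for symmetric $M$ we have
\begin{equation}\label{eq:thetat}
\theta_t=-H+(\dot p-M\dot q)\cdot v+\tfrac12v\cdot\dot Mv.
\end{equation}
In particular, at $x=q(t)$,
\begin{equation}\label{eq:jet}
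\begin{gathered}
\theta=0,\qquad \theta_t=-H,\qquad \nabla_x\theta=p,\\
\theta_{tt}=\dot q\cdot M\dot q-\dot p\cdot\dot q,\qquad \nabla_x\theta_t=\dot p-M\dot q,\qquad \nabla_x^2\theta=M.
\end{gathered}
\end{equation}

\begin{lemma}[One beam]\label{lem:beam}
Suppose that, at a time $t_0$, we have $|p|\asymp1$ and $|A|+\norm{M}\lesssim1$, and that $M$ is symmetric with $\im M\gtrsim I$. Then the solution of \eqref{eq:ham}--\eqref{eq:tra} exists and keeps these properties for $|t-t_0|\le2T$. On that interval $\dot q,p,M,A$ are bounded together with all their derivatives, and
\begin{equation}\label{eq:res}
(P\Phi)(t,\cdot)=W_{j,\rho(t)}\big[\OS(\eps^{-1})\big].
\end{equation}
\end{lemma}

\begin{proof}
\step{1}{The differential equations} Conservation of $H$ gives $|p|\asymp1$, so all derivatives of $H$ are bounded along the ray. Hence the solution of the linear system
\[
\dot Y=H_{px}Y+H_{pp}Z,\qquad \dot Z=-H_{xx}Y-H_{xp}Z,\qquad (Y,Z)(t_0)=(I,M(t_0))
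\]
is bounded. Differentiation shows that $Y^*Z-Z^*Y$ is constant, and so equals $2i\im M(t_0)$. Therefore $|w|^2\lesssim|Yw||Zw|\lesssim|Yw||w|$ for $w\in\mathbb C^d$, and $Y^{-1}$ is bounded. The bounded matrix $M=ZY^{-1}$ solves \eqref{eq:ric}. It is symmetric because its transpose solves the same problem, and $Y^*(\im M)Y=\im M(t_0)$ gives $\im M\gtrsim I$. The linear equation \eqref{eq:tra} bounds $A$, and differentiating the equations bounds all derivatives.

\step{2}{The residual} We have $P\Phi=\eps^{-d/2}(-\eps^{-4}a_3+i\eps^{-2}a_1+a_0)e^{i\eps^{-2}\theta}$, where
\[
a_3=A\,(\theta_t^2-c^2\nabla_x\theta\cdot\nabla_x\theta),\qquad a_1=2\dot A\theta_t+AP\theta,\qquad a_0=\ddot A.
\]
As functions of $v$, these have polynomially bounded derivatives. By \eqref{eq:jet} and \eqref{eq:tra}, $a_1$ vanishes at $v=0$. Next, extend $H$ holomorphically in $p$ near $p(t)$. The function $\theta_t+H(q+v,p+Mv)$ is a factor of $a_3$ near $v=0$. By \eqref{eq:thetat}, its constant Taylor term is zero, and its linear and quadratic terms vanish by \eqref{eq:ham} and \eqref{eq:ric}. Thus each $a_m$ vanishes to order $m$. Lemma \ref{lem:phase}(i), with $\psi(v)=\frac12v\cdot Mv$, gives \eqref{eq:res}.
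\end{proof}

\section{Separated families of wavepackets}\label{sec:bessel}

The following condition places no restriction on pairs of centers of different scales.

\begin{definition}
A family of centers $\rho_\gamma=(q_\gamma,p_\gamma)$, with scales $j=j(\gamma)\ge0$, is \emph{separated} if $\eps^2+|p_\gamma|\asymp1$, and $|\rho_\gamma-\rho_{\gamma'}|\gtrsim\eps$ whenever $\gamma\ne\gamma'$ have the same scale.
\end{definition}

\begin{lemma}[Bessel bounds]\label{lem:bessel}
Let $\phi_\gamma=W_{j,\rho_\gamma}f_\gamma$, where the centers are separated and $f_\gamma=\OS(1)$. Then, uniformly for $s$ in bounded subsets of $\R$,
\[
\Big\|\sum_\gamma b_\gamma\phi_\gamma\Big\|_{H^s}^2\lesssim\sum_\gamma4^{2js}|b_\gamma|^2,\qquad
\sum_\gamma4^{2js}|\jb{g,\phi_\gamma}|^2\lesssim\norm{g}_{H^s}^2.
\]
\end{lemma}

\begin{proof}
The second bound is dual to the first one for $-s$, and in the first we may take $b$ finitely supported. Let $F_j$ be the part of the sum of scale $j$, and let $B_j$ be the $\ell^2$ norm of its coefficients.

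\step{1}{One scale} Let $\gamma,\gamma'$ have scale $j$. Taking absolute values in the inner product, first in space and then in frequency, we bound $|\jb{\phi_\gamma,\phi_{\gamma'}}|$ by each of
\[
\int|f_\gamma(w)|\,\Big|f_{\gamma'}\Big(w+\frac{q_\gamma-q_{\gamma'}}{\eps}\Big)\Big|\,dw,\qquad
\int|\hat f_\gamma(\nu)|\,\Big|\hat f_{\gamma'}\Big(\nu+\frac{p_\gamma-p_{\gamma'}}{2\pi\eps}\Big)\Big|\,d\nu.
\]
Hence $|\jb{\phi_\gamma,\phi_{\gamma'}}|\lesssim\jb{(\rho_\gamma-\rho_{\gamma'})/\eps}^{-2d-1}$. The points $\rho_\gamma/\eps\in\R^{2d}$ are at mutual distances $\gtrsim1$, so Schur's test gives $\norm{F_j}_{L^2}\lesssim B_j$. By Lemma \ref{lem:symbol}, $4^{-jr}\jb{D}^r\phi_\gamma$ is again a packet with center $\rho_\gamma$ and profile $\OS(1)$. Therefore $\norm{F_j}_{H^r}\lesssim4^{jr}B_j$ for every real $r$.

\step{2}{All scales} For $j\le j'$, Step 1 yields
\[
|\jb{F_j,F_{j'}}_{H^s}|\le\norm{F_j}_{H^{s+1}}\norm{F_{j'}}_{H^{s-1}}\lesssim4^{-|j-j'|}\,(4^{js}B_j)(4^{j's}B_{j'}).
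\]
Sum over $j$ and $j'$, and apply Schur's test once more.
\end{proof}

\section{The Dirichlet problem on the half space}\label{sec:dir}

\subsection{Setting and assumptions}
Let $h\in H^1(\R^d)$ and $\hcut=\eta(z,D)h$. We fix $0<T_1\le T_2<T$ and assume the following.
\begin{itemize}
\item[(A1)] \emph{Velocity}. The function $c$ is smooth on $\R^d$, it is bounded with all its derivatives, and $\inf c>0$.
\item[(A2)] \emph{Cut-off}. The symbol $\eta(t,y,\xi)$ belongs to $S^0_{1,0}$ and vanishes for $t\notin[T_1,T_2]$. For some $C_0>0$, it also vanishes when $|\xi|\ge1$ and $|\xi_1|/c(0,y)-|\xi_*|\le C_0|\xi|$.
\item[(A3)] \emph{Cone condition}. For each $\vartheta\in(0,1]$ there is $\delta>0$ with this property: if a ray satisfies $q_1(t_0)=0$ and $|p_1(t_0)|\ge\vartheta|p(t_0)|$ for some $t_0\in[T_1,T_2]$, then $|q_1(t)|\ge\delta|t-t_0|$ for all $t\in[0,T]$.
\end{itemize}
These follow from the hypotheses of \cite[Section 4]{BdHR}, where $\eta$ also has compact support in $z$ and (A3) is required on $[-T,T]$.

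\subsection{Frame expansion of the boundary value}\label{sec:frame}
We use the frame of \cite{BdHR}. For each $j\ge1$, take points $\xi_{j,k}$ in the corona $\{4^j\le|\xi|\le4^{j+1}\}$, at mutual distances at least $2^{j+1}$, such that every point of the corona is within $2^{j+1}$ of one of them. For $j=0$ take the single point $\xi_{0,0}=0$. Given a lattice $\Lambda\subset\R^d$, let $\Gamma$ be the set of all triples $\gamma=(j,k,\lambda)$ with $j\geq0$ and $\lambda\in\Lambda$. Put
\[
z_\gamma=(t_\gamma,y_\gamma)=2^{-j}\lambda,\qquad \zeta_\gamma=(\tau_\gamma,\zeta_{\gamma,*})=2\pi4^{-j}\xi_{j,k},\qquad \kappa_\gamma=(z_\gamma,\zeta_\gamma),
\]
and
\[
\varphi_\gamma=W_{j,\kappa_\gamma}\varphi,\qquad \varphi(w)=2^{d/4}e^{-\pi|w|^2}.
\]
The centers $\kappa_\gamma$ are separated. By Lemma \ref{lem:bessel}, the frame operator $S_\Lambda g=\sum_\gamma\jb{g,\varphi_\gamma}\varphi_\gamma$ is bounded on every $H^s$. As in \cite{BdHR}, we fix any lattice for which $S_\Lambda$ is invertible on $H^s$ for $|s|\le1$; Appendix \ref{app:frame} shows that such lattices exist. With $h_\gamma=\jb{S_\Lambda^{-1}h,\varphi_\gamma}$, Lemma \ref{lem:bessel} gives
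\begin{equation}\label{eq:frame}
h=\sum_{\gamma\in\Gamma}h_\gamma\varphi_\gamma\quad\text{in }H^1,\qquad \sum_{\gamma\in\Gamma}4^j|h_\gamma|^2\lesssim\norm{h}_{H^{1/2}}^2.
\end{equation}

Let $\eta_\gamma=\eta(z_\gamma,\xi_{j,k})$ for $j\ge1$, and $\eta_\gamma=0$ for $j=0$. Lemma \ref{lem:symbol} gives
\begin{equation}\label{eq:cut}
\eta(z,D)\varphi_\gamma=W_{j,\kappa_\gamma}\big[\eta_\gamma\varphi+\OS(\eps)\big],\qquad\gamma\in\Gamma;
\end{equation}
this includes $j=0$, since then $\eps=1$. Finally, let $\Gamma_\eta=\{\gamma:\eta_\gamma\ne0\}$. By (A2),
\begin{equation}\label{eq:graz}
t_\gamma\in[T_1,T_2],\qquad |\zeta_\gamma|\asymp1,\qquad \frac{|\tau_\gamma|}{c(0,y_\gamma)}-|\zeta_{\gamma,*}|\gtrsim1,\qquad\gamma\in\Gamma_\eta.
\end{equation}

\section{Packet-beam matching}\label{sec:match}

\subsection{Choice of the beams}
Let $\gamma\in\Gamma_\eta$, and let $\varsigma$ be the sign of $\tau_\gamma$. The beam $\Phi_\gamma$ has scale $j$, Hamiltonian $H=-\varsigma c|p|$, and the following data at time $t_\gamma$:
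\[
q=(0,y_\gamma),\qquad p=\Big(-\varsigma\sqrt{\tau_\gamma^2/c(0,y_\gamma)^2-|\zeta_{\gamma,*}|^2},\ \zeta_{\gamma,*}\Big),\qquad A=2^{d/4}.
\]
By \eqref{eq:graz}, at that time
\begin{equation}\label{eq:label}
(-H,p_*)=\zeta_\gamma,\qquad |p_1|\asymp|p|\asymp1,\qquad \dot q_1=c|p_1|/|p|\gtrsim1.
\end{equation}
We choose $M(t_\gamma)$ so that the Hessian of $(t,y)\mapsto\theta(t,0,y)$ at $z_\gamma$ is $2\pi iI$. By \eqref{eq:jet}, this Hessian equals $L^TM(t_\gamma)L+R$, where $L$ and $R=R^T$ are the bounded real matrices given, at time $t_\gamma$, by
\[
Lv=(0,v_*)-v_1\dot q,\qquad v\cdot Rv=2v_1\,\dot p_*\cdot v_*-(\dot p\cdot\dot q)\,v_1^2.
\]
Since $\det L=-\dot q_1$, the inverse of $L$ is bounded. The unique choice is therefore
\[
M(t_\gamma)=L^{-T}(2\pi iI-R)L^{-1}.
\]
This matrix is symmetric and bounded, with imaginary part $2\pi L^{-T}L^{-1}\gtrsim I$. So Lemma \ref{lem:beam} applies uniformly in $\gamma$. These are the conditions imposed at time $t_\gamma$ in \cite[Section 6.1]{BdHR}, and thus $\Phi_\gamma$ is the beam constructed there. We write $\rho_\gamma=(q_\gamma,p_\gamma)$ for its ray.

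\subsection{Analysis of the beams}
By \eqref{eq:label} and (A3), the continuous function $q_{\gamma,1}(t)/(t-t_\gamma)$ is bounded away from zero on $[0,T]$, and it is positive at $t_\gamma$. The speed $|\dot q_\gamma|$ is bounded, and $t_\gamma$ stays away from $0$ and $T$. So the bound persists, with a smaller constant, slightly beyond $[0,T]$. That is, there are $\delta>0$ and an open interval $J$ with $[0,T]\subset J\subset(-T,2T)$ such that
\begin{equation}\label{eq:cone}
\frac{q_{\gamma,1}(t)}{t-t_\gamma}\ge\delta,\qquad t\in J,\ \gamma\in\Gamma_\eta.
\end{equation}
The geometric input of the proof is contained in this inequality. We split $\Gamma_\eta=\Gamma_\eta^+\cup\Gamma_\eta^-$ according to the sign of the Hamiltonian.

\begin{lemma}[The beams stay separated]\label{lem:sep}
Each of the two families $\{\rho_\gamma(t):\gamma\in\Gamma_\eta^\pm\}$ is separated, uniformly for $t\in[0,T]$.
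\end{lemma}

\begin{proof}
We know that $|p_\gamma(t)|\asymp1$. Take $\gamma,\gamma'$ in the same family, and let $r=|\rho_\gamma(t)-\rho_{\gamma'}(t)|$. Both rays solve \eqref{eq:ham} for the same $H$, and the vector field is Lipschitz where $|p|\asymp1$. Gronwall's lemma gives $|\rho_\gamma(t_\gamma)-\rho_{\gamma'}(t_\gamma)|\lesssim r$. Since $q_{\gamma,1}(t_\gamma)=0$, we obtain from \eqref{eq:cone} that
\[
\delta|t_\gamma-t_{\gamma'}|\le|q_{\gamma',1}(t_\gamma)|\lesssim r.
\]
As $\dot\rho_{\gamma'}$ is bounded, $|\rho_\gamma(t_\gamma)-\rho_{\gamma'}(t_{\gamma'})|\lesssim r$. Now $(y_\gamma,\zeta_\gamma)$ is the value of the Lipschitz map $(q,p)\mapsto(q_*,-H(q,p),p_*)$ at $\rho_\gamma(t_\gamma)$, and likewise for $\gamma'$. Hence $|\kappa_\gamma-\kappa_{\gamma'}|\lesssim r$, and the centers $\kappa_\gamma$ are separated.
\end{proof}

\begin{lemma}[The trace of a beam]\label{lem:trace}
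Fix $\chi\in C_c^\infty(J)$ with $\chi=1$ on $[0,T]$. Then, as a function of $(t,y)\in\R^d$,
\[
\chi(t)\Phi_\gamma(t,0,y)=W_{j,\kappa_\gamma}\big[\varphi+\OS(\eps)\big],\qquad\gamma\in\Gamma_\eta.
\]
\end{lemma}

\begin{proof}
Write $(t,y)=z_\gamma+v$ and $\Omega=(J-t_\gamma)\times\R^{d-1}$. The profile of the left-hand side is the function $G_\eps$ of Lemma \ref{lem:phase}, with
\[
a(v)=\chi(t)A(t),\qquad \psi(v)=\theta(t,0,y)-\zeta_\gamma\cdot v.
\]
The polynomial bounds on $a$ and $\psi$ follow from Lemma \ref{lem:beam}. By \eqref{eq:jet}, \eqref{eq:label} and the choice of the data, $\psi(0)=0$, $\nabla\psi(0)=0$, $\psi''(0)=2\pi iI$ and $a(0)=2^{d/4}$. On $\Omega$, \eqref{eq:cone} gives $|v_1|\lesssim|q_{\gamma,1}(t)|$, and also $|v_*|\le|y-q_{\gamma,*}(t)|+C|v_1|$. Therefore
\[
\im\psi(v)\gtrsim|(0,y)-q_\gamma(t)|^2\gtrsim|v|^2,
\]
and Lemma \ref{lem:phase}(ii) applies.
\end{proof}

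\section{Parametrix estimates for the Dirichlet problem}\label{sec:main}

\begin{theorem}[Berra, de Hoop and Romero]\label{th:main}
Assume \textup{(A1)--(A3)}. Let $h\in H^1(\R^d)$, and let $u\in\En$ be the weak solution of \eqref{eq:dir}. Then the series
\[
\tilde u=\sum_{\gamma\in\Gamma_\eta}\eta_\gamma h_\gamma\Phi_\gamma
\]
converges unconditionally in $\En$, and
\[
\norm{\tilde u-u}_{\En}\le C_T\norm{h}_{H^{1/2}(\R^d)},
\]
with $C_T$ independent of $h$. If $\hat h$ vanishes for $|\xi|\le\xi_{\min}$, then
\[
\norm{\tilde u-u}_{\En}\le C_T\,\xi_{\min}^{-1/2}\norm{h}_{H^1(\R^d)}.
\]
\end{theorem}

\subsection{Preliminary steps}
For a finitely supported sequence $b=(b_\gamma)_{\gamma\in\Gamma}$, set
\[
\tilde u_b=\sum_{\gamma\in\Gamma_\eta}\eta_\gamma b_\gamma\Phi_\gamma,\qquad
g_b=\sum_{\gamma\in\Gamma}b_\gamma\,\eta(z,D)\varphi_\gamma,\qquad
N(b)^2=\sum_{\gamma\in\Gamma}4^j|b_\gamma|^2.
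\]

\begin{prop}[The three errors]\label{prop:errors}
We have
\begin{align}
\sup_{t\in[0,T]}\norm{P\tilde u_b(t,\cdot)}_{L^2(\R^d)}&\lesssim N(b),\label{eq:e1}\\
\norm{\tilde u_b(0,\cdot)}_{H^1(\R^d_+)}+\norm{\partial_t\tilde u_b(0,\cdot)}_{L^2(\R^d_+)}&\lesssim N(b),\label{eq:e2}\\
\norm{\tilde u_b|_{x_1=0}-g_b}_{H^1([0,T]\times\R^{d-1})}&\lesssim N(b).\label{eq:e3}
\end{align}
\end{prop}

\begin{proof}
Consider a sum of packets with separated centers and coefficients $b_\gamma$. By Lemma \ref{lem:bessel}, it is $O(N(b))$ in $L^2$ if the profiles are $\OS(\eps^{-1})$, and it is $O(N(b))$ in $H^1$ if they are $\OS(\eps)$. The centers $\kappa_\gamma$ are separated, and by Lemma \ref{lem:sep} so are the centers $\rho_\gamma(t)$, once $\Gamma_\eta^+$ and $\Gamma_\eta^-$ are treated in turn. The numbers $\eta_\gamma$ are bounded. It remains to identify the profiles.

\step{1}{The equation} By \eqref{eq:res}, $P\Phi_\gamma(t,\cdot)$ has center $\rho_\gamma(t)$ and profile $\OS(\eps^{-1})$. This gives \eqref{eq:e1}.

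\step{2}{The initial condition} By \eqref{eq:cone}, $q_{\gamma,1}(0)\le-\delta T_1$. Fix a smooth function $\chi_0(x_1)$ equal to $1$ for $x_1\ge0$ and to $0$ for $x_1\le-\delta T_1$. At $t=0$, the functions $\chi_0\Phi_\gamma$ and $\chi_0\partial_t\Phi_\gamma$ have amplitudes $\chi_0A$ and $\chi_0\dot A+i\eps^{-2}\chi_0A\theta_t$, and $\chi_0$ vanishes at $q_\gamma(0)$. By Lemma \ref{lem:phase}(i) with $m=1$, their profiles at $\rho_\gamma(0)$ are $\OS(\eps)$ and $\OS(\eps^{-1})$. This gives \eqref{eq:e2}.

\step{3}{The boundary condition} By Lemma \ref{lem:trace} and \eqref{eq:cut},
\[
\chi\,\tilde u_b|_{x_1=0}-g_b=\sum_{\gamma\in\Gamma}b_\gamma W_{j,\kappa_\gamma}\big[\OS(\eps)\big].
\]
Since $\chi=1$ on $[0,T]$, this gives \eqref{eq:e3}.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{th:main}]
The function $g_b$ is Schwartz and vanishes for $t\le T_1$. Let $u_b$ solve \eqref{eq:dir} with boundary value $g_b$. Lemma \ref{lem:energy}, applied to $\tilde u_b-u_b$ and to $u_b$, and Proposition \ref{prop:errors} give
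\begin{equation}\label{eq:finite}
\norm{\tilde u_b-u_b}_{\En}\lesssim N(b),\qquad \norm{u_b}_{\En}\lesssim\norm{g_b}_{H^1}.
\end{equation}
Let $b$ run through the restrictions of $(h_\gamma)$ to any increasing sequence of finite sets that exhausts $\Gamma$. By \eqref{eq:frame} and the boundedness of $\eta(z,D)$, we have $g_b\to\hcut$ in $H^1$. Both $\tilde u_b$ and $u_b$ are linear in $b$, so \eqref{eq:frame} and \eqref{eq:finite} show that $u_b$ and $\tilde u_b-u_b$ are Cauchy sequences in $\En$. The limit of $u_b$ solves \eqref{eq:dir}, and so equals $u$ by uniqueness. Thus $\tilde u_b$ converges, and passing to the limit in \eqref{eq:finite} gives the first estimate. The second follows because $\norm{h}_{H^{1/2}}\le\xi_{\min}^{-1/2}\norm{h}_{H^1}$ when $\hat h$ vanishes for $|\xi|\le\xi_{\min}$.
\end{proof}

\appendix

\section{Energy estimates}\label{app:energy}

The next inequality is classical, and \cite{BdHR} quotes it from \cite{LLT}. Since \cite{LLT} concerns bounded domains, we include the multiplier argument for the half space.

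\begin{lemma}\label{lem:energy}
Every $v\in C^2([0,T],H^2(\R^d_+))$ satisfies
\begin{align*}
\norm{v}_{\En}\lesssim{}&\norm{v(0,\cdot)}_{H^1(\R^d_+)}+\norm{v_t(0,\cdot)}_{L^2(\R^d_+)}\\
&+\norm{Pv}_{L^2([0,T]\times\R^d_+)}+\norm{v|_{x_1=0}}_{H^1([0,T]\times\R^{d-1})}.
\end{align*}
If $g\in\mathcal S(\R^d)$ vanishes for $t\le T_1$, then \eqref{eq:dir} with boundary value $g$ has a solution in this class.
\end{lemma}

\begin{proof}
We may take $v$ real. Write $\int$ and $\int_\partial$ for integrals over $\R^d_+$ and its boundary. Put $f=c^{-2}Pv$, $v_1=\partial_{x_1}v$, and
\[
E(t)=\tfrac12\int(c^{-2}v_t^2+|\nabla v|^2),\qquad K(t)=\int c^{-2}v_tv_1.
\]
Integration by parts gives
\begin{align*}
\int fv_t&=E'+\int_\partial v_1v_t,\\
\int fv_1&=K'+\tfrac12\int\partial_{x_1}(c^{-2})\,v_t^2+\tfrac12\int_\partial\big(v_1^2+c^{-2}v_t^2-|\nabla_{x_*}v|^2\big).
\end{align*}
Fix $\mu>0$ so small that $\mu|K|\le E/2$. Add $\mu$ times the second identity to the first. Since $v_1v_t+\frac\mu2v_1^2\ge-v_t^2/(2\mu)$, the normal derivative drops out of the boundary term, and
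\[
(E+\mu K)'\le C\Big(E+\int f^2+\int_\partial\big(v_t^2+|\nabla_{x_*}v|^2\big)\Big).
\]
Gronwall's lemma bounds $E$, and integrating $v_t$ in time bounds $\norm{v}_{L^2}$.

For the last claim, subtract $e^{-x_1}g(t,x_*)$. This leaves $Pw=F$ with zero Cauchy and Dirichlet data, where $F\in C^\infty([0,T],L^2)$ vanishes near $t=0$. The Dirichlet operator $\mathcal L=-c^2\Delta$ is self-adjoint and non-negative on $L^2(\R^d_+,c^{-2}dx)$, and
\[
w(t)=\int_0^t\mathcal L^{-1/2}\sin(s\mathcal L^{1/2})F(t-s)\,ds
\]
is a solution in $C^\infty([0,T],H^1_0)$. The equation gives $\Delta w\in C^\infty([0,T],L^2)$, and odd reflection then gives $w\in C^\infty([0,T],H^2)$.
\end{proof}

\section{Existence of the frame}\label{app:frame}

\begin{prop}
If $\Lambda=n^{-1}\Z^d$ and the integer $n$ is large, then $S_\Lambda$ is invertible on $H^s$ for all $|s|\le1$.
\end{prop}

\begin{proof}
The definition of $\varphi_{j,k,\lambda}$ makes sense for every $\lambda\in\R^d$. For $\mu\in[0,1]^d$, let
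\[
S^\mu g=\sum_{j,k}\sum_{\lambda\in\Z^d}\jb{g,\varphi_{j,k,\lambda+\mu}}\varphi_{j,k,\lambda+\mu}.
\]
Up to a unimodular constant, which cancels in $S^\mu$, the function $\varphi_{j,k,\lambda+\mu}$ is the packet with center $\kappa_{j,k,\lambda}$ and profile $\varphi(\cdot-\mu)$. Since $\varphi(\cdot-\mu)-\varphi(\cdot-\mu')=\OS(|\mu-\mu'|)$, Lemma \ref{lem:bessel} shows that $\mu\mapsto S^\mu$ is bounded and Lipschitz in the operator norm of $H^s$, uniformly for $|s|\le1$. The operator $n^{-d}S_\Lambda$ is a Riemann sum of mesh $1/n$ for $\int_{[0,1]^d}S^\mu d\mu$, so it differs from this integral by $O(1/n)$. By Plancherel's theorem,
\[
\int_{[0,1]^d}\jb{S^\mu g,g}\,d\mu=\sum_{j,k}\int_{\R^d}|\jb{g,\varphi_{j,k,\lambda}}|^2d\lambda=\int m(\xi)|\hat g(\xi)|^2d\xi,
\]
where $m(\xi)=\sum_{j,k}|\hat\varphi(2^{-j}(\xi-\xi_{j,k}))|^2$. Thus the integral is the bounded multiplier $m(D)$. The covering property of the points $\xi_{j,k}$, and the term $j=0$ when $|\xi|\le4$, give $m\gtrsim1$. So $m(D)$ is invertible on every $H^s$ with a common bound, and $n^{-d}S_\Lambda$ is invertible for large $n$.
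\end{proof}

\end{document}
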